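\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{\large\bf Lower bound on the non-strange two-quark content of $f_0(980)$ and on its production in exclusive $b\to c$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that analyticity and $\pi\pi$--$K\bar K$ unitarity, with the usual asymptotic conditions, forbid $f_0(980)$ to decouple from the scalar current $n\bar n=(u\bar u+d\bar d)/\sqrt2$ or from any real mixture of $n\bar n$ and $s\bar s$. The ratio of its $n\bar n$ and $s\bar s$ decay constants is necessarily complex. It obeys a sharp lower bound that involves only the pole position and the strange scalar form factor of the pion near zero momentum transfer. Central lattice input gives a mixing angle of at least $9.8^\circ$ for $f_0(980)$ and at most $4.9^\circ$ for $f_0(500)$. For point-like weak sources and $U$-spin symmetry, the branching ratio (BR) of $\bar B^0\to J/\Psi f_0(980)$, $f_0\to\pi^+\pi^-$, is then at least $8\times10^{-8}$. We also give the inequality that holds when further channels are open.
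\end{abstract}

\maketitle

The light scalar mesons have been described as $q\bar q$ states \cite{qq}, as four-quark states \cite{4q} and as $K\bar K$ molecules \cite{KK}, and no description is generally accepted. For $f_0(980)$, a strong coupling to $s\bar s$ is well established. Its non-strange content is less clear. It is usually expressed through a real angle, $|f_0\rangle=\cos\phi\,|s\bar s\rangle+\sin\phi\,|n\bar n\rangle$, with $\sigma\equiv f_0(500)$ as the orthogonal state.

Chen \cite{Chen} proposed to detect the $n\bar n$ component in $\bar B^0\to D^{(*)0}f_0$ and $\bar B^0\to J/\Psi f_0$. With perturbative QCD, model wave functions and $\phi=45^\circ$, he obtained BRs of order $10^{-4}$ and $10^{-5}$. These rates are proportional to $\sin^2\phi$, and the angle is an input. Later analyses \cite{FKR,SZ,Liu} also treat it as a parameter, and a perturbative QCD fit prefers $|\phi|\approx25^\circ$ \cite{Liu}.

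Experiment has not fixed the angle. Including the decay $f_0\to\pi^+\pi^-$, LHCb finds about $1.3\times10^{-5}$ for the $D^0$ mode in an isobar fit \cite{LHCbD}, and less than $1.1\times10^{-6}$ for the $J/\Psi$ mode \cite{LHCb13}. It quotes $|\phi|<17^\circ$ from $\bar B^0$ decays \cite{LHCbd} and $|\phi|<7.7^\circ$ from $\bar B_s$ decays \cite{LHCbs}. Recently BESIII obtained $\phi=(28.0\pm26.6)^\circ$ \cite{BES}. All three results for the angle allow $\phi=0$.

Coupled-channel methods avoid the mixing model. A chiral unitary calculation gives a small $f_0$ signal in $\bar B^0\to J/\Psi\pi\pi$ \cite{LO}. Closest to our work are the dispersive studies of the scalar form factors \cite{DGL,M00,ACCGL}. Moussallam \cite{M11} used these form factors to define and evaluate the quark couplings at the $\sigma$ and $f_0$ poles, and Daub, Hanhart and Kubis \cite{DHK} showed that they describe the LHCb spectra. These are numerical solutions for chosen phase shifts and inelasticities. Near the $K\bar K$ threshold the non-strange form factor is small and sensitive to that choice \cite{ACCGL}. Such solutions do not tell us how small the $n\bar n$ coupling could be for another input.

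In this paper we answer that question for all two-channel scattering amplitudes at once. We show that the coupling cannot vanish, and we find its exact minimum relative to the $s\bar s$ coupling. The mathematical tool is the classical theory of functions with positive imaginary part \cite{Pick}, whose other uses for form factors are reviewed in Ref.~\cite{Caprini}. The new ingredient, to our knowledge, is a positivity property of the product of a pion and a kaon form factor.

The decays of interest are induced by
\begin{equation}
H_{\rm eff}=\frac{G_F}{\sqrt2}V_{cb}V^*_{qp}\,[C_1{\cal O}_1+C_2{\cal O}_2],
\end{equation}
where ${\cal O}_{1,2}$ are the two color structures of $(\bar pq)_{V-A}(\bar cb)_{V-A}$, with $q=u,c$ and $p=d,s$. The light system recoiling against $D^{(*)0}$ or $J/\Psi$ in a $\bar B^0$ decay starts as a non-strange quark pair. In $\bar B_s\to J/\Psi\pi\pi$ it starts as $s\bar s$. We work in the isospin limit and define the isoscalar form factors
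\begin{equation}
F_1^a(z)=\langle\pi\pi|j_a|0\rangle,\qquad F_2^a(z)=\langle K\bar K|j_a|0\rangle ,
\end{equation}
where $j_n=(\bar uu+\bar dd)/\sqrt2$, $j_s=\bar ss$, and $z$ is the squared mass of the pair. For point-like sources the isoscalar $S$-wave amplitudes of $\bar B^0$ and $\bar B_s$ are
\begin{eqnarray}
A_d&=&N_dX_d(z)\,[F_1^n+\lambda_dF_1^s],\nonumber\\
A_s&=&N_sX_s(z)\,[F_1^s+\lambda_sF_1^n].\label{amp}
\end{eqnarray}
Here $X_{d,s}$ are kinematic factors, $N_{d,s}$ are complex constants, and the real constants $\lambda_{d,s}$ allow for a violation of the Zweig rule at the weak vertex. Equation (\ref{amp}) neglects rescattering on the heavy meson. With $\lambda_{d,s}=0$ it fits the $J/\Psi$ data up to 1.05 GeV \cite{DHK}. For the $D^{(*)0}$ modes it refers to the amplitude left after the $D^{(*)}\pi$ resonances are separated. Only our statements about $B$ decays will use Eq.~(\ref{amp}).

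We measure the two-quark content of a scalar resonance $S$ by the matrix elements $f_a=\langle0|j_a|S\rangle$, defined at the pole as in Ref.~\cite{M11}. On the second sheet the pion form factor is $F_1^a/S_{11}$, where $S_{11}$ is the elastic $\pi\pi$ $S$-matrix element. A resonance corresponds to a zero $z_S$ of $S_{11}$ on the first sheet, which we take with ${\rm Im}\,z_S>0$. The ratio of residues is therefore
\begin{equation}
\frac{f_s}{f_n}=R(z_S),\qquad R(z)\equiv\frac{F_1^s(z)}{F_1^n(z)} ,
\end{equation}
and it does not depend on the renormalization scale. We define one angle for each resonance,
\begin{equation}
\tan\phi_f=1/|R(z_f)|,\qquad \tan\phi_\sigma=|R(z_\sigma)| .
\end{equation}
In the mixing model with a common decay constant, both ratios are real and both tangents equal $|\tan\phi|$.

Our assumptions are those of the standard two-channel treatment \cite{DGL,M00}.

(i) The $F_i^a$ are analytic outside the cut $t\ge t_\pi=4m_\pi^2$, are continuous up to it, and satisfy $F(z^*)=F(z)^*$.

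(ii) On the cut, ${\rm Im}F_i^a=\sum_jT_{ij}^*v_jF_j^a$, where $v_j$ is the velocity in channel $j$ and vanishes below its threshold. As usual, $T_{12}=|T_{12}|e^{i\psi}$ with a continuous, piecewise smooth phase $\psi$. Below $t_K=4m_K^2$ it equals the $\pi\pi$ phase shift $\delta$, with $\delta(t_\pi)=0$. Above $t_K$ the matrix $S=1+2i\sqrt v\,T\sqrt v$ is
\begin{equation}
S=\begin{pmatrix}\eta e^{2i\delta}&i\sqrt{1-\eta^2}\,e^{i\psi}\\ i\sqrt{1-\eta^2}\,e^{i\psi}&\eta e^{2i(\psi-\delta)}\end{pmatrix}.\label{S}
\end{equation}

(iii) The form factors fall like $1/z$ up to logarithms \cite{LB}, and $\psi(\infty)<3\pi$. The usual choice is $\psi(\infty)=2\pi$.

The functions $\delta$, $\eta$, $\psi$ and $|T_{12}|$ are otherwise arbitrary. We introduce the Omn\`es function of $\psi$, which has no zeros, and a $2\times2$ matrix in flavor space:
\begin{eqnarray}
\Delta(z)&=&\exp\left[\frac z\pi\int_{t_\pi}^\infty\frac{\psi(t)\,dt}{t(t-z)}\right],\nonumber\\
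M_{ab}(z)&=&F_1^a(z)F_2^b(z)/\Delta(z).
\end{eqnarray}
The key property is that {\it ${\rm Im}\,M$ is symmetric and positive semidefinite on the whole cut}.

To see this for $t<t_K$, use Watson's theorem to write $F_1^a=e^{i\delta}x_a$ with real $x_a$. Assumption (ii) gives ${\rm Im}F_2^b=v_1|T_{12}|x_b$. Since $\Delta=|\Delta|e^{i\delta}$ here,
\begin{equation}
{\rm Im}\,M_{ab}=\frac{v_1|T_{12}|}{|\Delta|}\,x_ax_b .\label{low}
\end{equation}
For $t>t_K$, assumption (ii) reads $\sqrt vF=S\sqrt vF^*$. Put $\sqrt{v_1}F_1^a=e^{i\delta}\alpha_a$ and $\sqrt{v_2}F_2^a=e^{i(\psi-\delta)}\beta_a$. Equation (\ref{S}) gives
\begin{eqnarray*}
\alpha_a&=&\eta\,\alpha_a^*+i\sqrt{1-\eta^2}\,\beta_a^*,\\
\beta_a&=&\eta\,\beta_a^*+i\sqrt{1-\eta^2}\,\alpha_a^* .
\end{eqnarray*}
Taking imaginary parts, we find $\alpha_a=x_a+i\omega y_a$ and $\beta_a=y_a+i\omega x_a$, with real $x_a,y_a$ and $\omega=\sqrt{(1-\eta)/(1+\eta)}$. Hence
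\begin{equation}
{\rm Im}\,M_{ab}=\frac{\omega}{\sqrt{v_1v_2}\,|\Delta|}\,(x_ax_b+y_ay_b),\label{high}
\end{equation}
which proves the property.

At infinity $|\Delta|=|z|^{-\psi(\infty)/\pi+o(1)}$. By (iii), $M=O(|z|^\gamma)$ for some $\gamma<1$, so one subtraction suffices:
\begin{equation}
\frac{M(z)-M(z')}{z-z'}=\frac1\pi\int_{t_\pi}^\infty\frac{{\rm Im}\,M(t)\,dt}{(t-z)(t-z')} .\label{disp}
\end{equation}
Because ${\rm Im}\,M$ is symmetric, $d\equiv M_{ns}-M_{sn}$ is a real constant. This reproduces the known determinant relation \cite{M00}. The value $d=F_1^n(0)F_2^s(0)-F_1^s(0)F_2^n(0)$ is not zero, since the first product is of leading order in the chiral expansion and the second is a small correction.

We now eliminate the kaon form factors. Define the flavor vector $c(z)=(F_1^s(z),-F_1^n(z))^T$ and the kernel
\begin{equation}
K(z,z')=\frac{F_1^s(z)F_1^n(z')-F_1^n(z)F_1^s(z')}{z-z'} .
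\end{equation}
By construction $c(z)^TM(z)=0$, and
\[
c(z)^TM(z')\,c(z')=-d\,(z-z')K(z,z').
\]
Contracting Eq.~(\ref{disp}) with these vectors gives the sum rule
\begin{equation}
d\,K(z,z')=\frac1\pi\int_{t_\pi}^\infty\frac{c(z)^T\,{\rm Im}M(t)\,c(z')}{(t-z)(t-z')}\,dt .\label{sum}
\end{equation}

First take ${\rm Im}\,z>0$ and $z'=z^*$, so that the integrand is non-negative. Since $d\ne0$, the vector $c(z)$ is not zero, and the vectors $x$ and $y$ in Eq.~(\ref{high}) are linearly independent. Thus ${\rm Im}\,M$ is positive definite wherever $\eta<1$, as is the case just above $t_K$. It follows that
\begin{equation}
d\;{\rm Im}\,[F_1^s(z)F_1^n(z)^*]>0\qquad({\rm Im}\,z>0).\label{herg}
\end{equation}
If a nontrivial real combination of $F_1^n$ and $F_1^s$ vanished at $z$, the left side would be zero. Therefore {\it no real combination of $j_n$ and $j_s$ decouples from $f_0(980)$, and $f_n/f_s$ is not real}. The same holds for every resonance on the second sheet. The absence of complex zeros, assumed or found numerically in earlier work \cite{ACCGL}, is thus a consequence of (i)--(iii).

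Next, write $R_0=R(0)$ and $R'=dR/dz|_{z=0}$. The Cauchy--Schwarz inequality applied to Eq.~(\ref{sum}) gives $|K(z,0)|^2\le K(z,z^*)K(0,0)$. The three entries are
\begin{eqnarray*}
K(0,0)&=&F_1^n(0)^2R',\\
K(z,0)&=&F_1^n(0)F_1^n(z)\,[R(z)-R_0]/z,\\
K(z,z^*)&=&|F_1^n(z)|^2\,{\rm Im}R(z)/{\rm Im}\,z .
\end{eqnarray*}
The first also shows that $R'$ has the sign of $d$. This sign is positive, because $T_{12}>0$ at leading chiral order in the convention where $F_1^n(0)$ and $F_2^s(0)$ are positive \cite{DGL}. We obtain
\begin{equation}
|R(z)-R_0|^2\le D(z)\,{\rm Im}R(z),\quad D(z)=\frac{R'|z|^2}{{\rm Im}\,z},\label{disc}
\end{equation}
which is Julia's inequality for the function $R$. It confines $R(z)$ to a disc of diameter $D$ tangent to the real axis at $R_0$. In particular,
\[
|R|\le D/2+\sqrt{D^2/4+R_0^2}\le D+R_0^2/D .
\]
The constant $R_0$ is suppressed both by $m_\pi^2$ and by the Zweig rule \cite{GL,ACCGL}, and is of order $10^{-2}$. We neglect it from now on. Dividing Eq.~(\ref{disc}) by $|R|^2$, we arrive at our main result:
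\begin{eqnarray}
\tan\phi_f&\ge&\left|{\rm Im}\frac{f_n}{f_s}\right|_{f_0}\ \ge\ \frac{{\rm Im}\,z_f}{R'|z_f|^2}\simeq\frac{\Gamma_{f_0}}{R'm_{f_0}^3},\label{main}\\
\tan\phi_\sigma&\le&\frac{R'|z_\sigma|^2}{{\rm Im}\,z_\sigma}.\label{sig}
\end{eqnarray}
The better the Zweig rule works for the pion, the more $n\bar n$ the $f_0(980)$ must contain.

The bound (\ref{main}) cannot be improved using only (i)--(iii), $z_f$ and $R'$. Choose $\eta=1$ and $\psi=\delta$ everywhere, with $\delta(\infty)=2\pi$ and a resonance at $z_f$. Let $|T_{12}|$ be positive between $t_\pi$ and $t_K$ and vanish continuously at $t_K$. Set
\begin{eqnarray*}
&&F_1^n=(1-z/t_0)\,\Delta(z),\qquad F_1^s=R'z\,\Delta(z),\\
&&F_2^a=\frac1\pi\int_{t_\pi}^{t_K}\frac{v_1T_{12}^*F_1^a(t)}{t-z}\,dt .
\end{eqnarray*}
These functions satisfy (i)--(iii), and $1/R=(1/z-1/t_0)/R'$. For $1/t_0={\rm Re}(1/z_f)$, both inequalities in Eq.~(\ref{main}) become equalities. The example is far from the physical scattering amplitude, so the actual angle may lie well above the bound.

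We return to the $b\to c$ decays. By Eq.~(\ref{herg}), $A_d(z_f)\neq0$ for every real $\lambda_d$. The $f_0$ pole is therefore present in $\bar B^0\to D^{(*)0}\pi\pi$ and $\bar B^0\to J/\Psi\pi\pi$ whenever the $S$ wave of Eq.~(\ref{amp}) is present at all. To bound its size, consider
\begin{equation}
r(z)=\frac{A_s/(N_sX_s)}{A_d/(N_dX_d)}=\frac{R+\lambda_s}{1+\lambda_dR},
\end{equation}
with $\lambda_d\lambda_s<1$. The derivation of Eq.~(\ref{disc}) applies to this pair of sources as well. Since $r(0)=\lambda_s$ and $r'(0)=(1-\lambda_d\lambda_s)R'$,
\begin{equation}
|r(z_f)|\le|\lambda_s|+(1-\lambda_d\lambda_s)D(z_f).\label{rb}
\end{equation}
For $\lambda_s=0$ this is independent of $\lambda_d$.

We define the BRs through the squared pole couplings and normalize them to the measured $\bar B_s$ peak. Then
\begin{equation}
\frac{Br(\bar B^0\to J/\Psi f_0)}{Br(\bar B_s\to J/\Psi f_0)}=\frac{\tau_{B^0}}{\tau_{H}}\left|\frac{V_{cd}}{V_{cs}}\right|^2\frac{p_d^3}{p_s^3}\,\frac{\xi^2}{2|r(z_f)|^2}.\label{br}
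\end{equation}
Here $p_{d,s}$ are the decay momenta and $\tau_H$ is the lifetime of the heavy $B_s$ state. The factor $\xi=\sqrt2\,|N_dV_{cs}/(N_sV_{cd})|$ equals one for $U$-spin symmetric sources obeying the Zweig rule. We use $\tau_{B^0}/\tau_H=0.936$, $|V_{cd}/V_{cs}|^2=0.0534$, $p_d^3/p_s^3=0.879$ and $Br(\bar B_s\to J/\Psi f_0,\,f_0\to\pi^+\pi^-)=1.24\times10^{-4}$ \cite{PDG}. For $\lambda_s=0$ the corresponding product ${\cal B}_d$ for $\bar B^0$ obeys
\begin{equation}
{\cal B}_d\ge2.7\times10^{-6}\,\xi^2/D(z_f)^2 .\label{floor}
\end{equation}

The remaining inputs are the poles and the slope. The Roy equations give $\sqrt{z_f}=996^{+4}_{-14}+i\,24^{+11}_{-3}$ MeV and $\sqrt{z_\sigma}=442^{+5}_{-8}+i\,274^{+6}_{-5}$ MeV \cite{M11}. Thus
\[
\frac{{\rm Im}\,z_f}{|z_f|^2}=0.0485\ {\rm GeV}^{-2},\qquad \frac{|z_\sigma|^2}{{\rm Im}\,z_\sigma}=0.302\ {\rm GeV}^2 .
\]
The slope $R'$ is $\sqrt2/18$ times the difference of the singlet and octet mean square scalar radii of the pion. At one loop \cite{GL},
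\begin{equation}
R'=\frac{\sqrt2}{F_0^2}\left[4L_4^r-\frac{1+\ln(m_K^2/\mu^2)}{64\pi^2}+\frac{m_\pi^2}{864\pi^2m_\eta^2}\right].
\end{equation}
A one-loop fit to lattice results for these radii gives $L_4^r=(0.38\pm0.18)\times10^{-3}$ at $\mu=770$ MeV, with the central value $\sqrt2F_0=116.5$ MeV \cite{HO}. Hence $R'=0.28\pm0.15$ GeV$^{-2}$, where the error is that of $L_4^r$ alone. For comparison, the dispersive result $\langle\pi|m_s\bar ss|\pi\rangle\simeq0.09\,z$ \cite{DGL} with $m_s/\hat m=27.3$ gives $0.26$ GeV$^{-2}$. Both values have the sign required by Eq.~(\ref{sum}). The resulting bounds are collected in Table \ref{tab}.

\begin{table}[htb]
\caption{Bounds from Eqs.~(\ref{main}), (\ref{sig}) and (\ref{floor}), with $R'$ in GeV$^{-2}$ and ${\cal B}_d$ in units of $10^{-8}\xi^2$. In the last row $R'$ and the poles are moved to the least favorable ends of their quoted errors. That row is not a confidence limit.}\label{tab}
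\begin{ruledtabular}
\begin{tabular}{lcccc}
Input & $R'$ & $\phi_f\ge$ & $\phi_\sigma\le$ & ${\cal B}_d\ge$\\ \hline
Lattice, central & 0.28 & $9.8^\circ$ & $4.9^\circ$ & 8.1\\
Dispersive slope & 0.26 & $10.5^\circ$ & $4.5^\circ$ & 9.4\\
Lattice, least favorable & 0.43 & $5.5^\circ$ & $7.6^\circ$ & 2.5
\end{tabular}
\end{ruledtabular}
\end{table}

With central input, $\xi=1$ and the limit of Ref.~\cite{LHCb13}, the unobserved $J/\Psi$ mode is confined to
\begin{equation}
8\times10^{-8}<{\cal B}_d<1.1\times10^{-6}.
\end{equation}
For $|\lambda_{d,s}|\le0.3$, Eq.~(\ref{rb}) lowers the left end by less than $25\%$.

The bounds also restrict the mixing model itself. Even the moduli can agree, $\phi_f=\phi_\sigma$, only if $R'\ge0.40$ GeV$^{-2}$, which is above both central values but within the lattice error. The limit of $7.7^\circ$ in Ref.~\cite{LHCbs} comes from the absence of $\sigma$ in $\bar B_s$ decays, and for central input it cannot apply to $f_0(980)$. For the same input, $\phi_f=25^\circ$ requires the phase of $f_n/f_s$ to differ from both $0$ and $\pi$ by more than $21^\circ$.

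It is natural to ask whether the result survives when $4\pi$, $\eta\eta$ and other channels are included. Drop assumption (ii), and continue $\psi$ to high energy in any way compatible with (iii). Write ${\rm Im}\,M=P+E$, where $P$ is real, symmetric and positive semidefinite. We may take $E=0$ wherever two-channel unitarity holds. With the operator norm, define
\begin{equation}
\epsilon=\frac1{\pi d(0)}\int_{t_\pi}^\infty\frac{\|E(t)\|\,dt}{\min(t,|t-z_f|)^2}.
\end{equation}
Now $d$ depends on $z$, and Eq.~(\ref{disp}) gives $|d(z_f)-d(0)|\le2\epsilon|z_f|\,d(0)$. For $2\epsilon|z_f|<1$ we still have $c(z_f)\ne0$. Equation (\ref{sum}) remains exact with $d(z')$ on its left side.

Divide that equation by $d(0)|c(z)||c(z')|$. At $(z,z')=(0,0)$ the left side becomes $R'$. At $(z_f,0)$ its modulus is $\cos\phi_f/|z_f|$. At $(z_f,z_f^*)$ its modulus is at most $(1+2\epsilon|z_f|)\sin\phi_f\cos\phi_f/{\rm Im}\,z_f$. In each case $E$ contributes at most $\epsilon$ in modulus to the right side. The Cauchy--Schwarz inequality for $P$ then gives
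\begin{eqnarray}
&&\left[\frac{\cos\phi_f}{|z_f|}-\epsilon\right]_+^2\le(R'+\epsilon)\nonumber\\
&&\qquad\times\left[(1+2\epsilon|z_f|)\frac{\sin\phi_f\cos\phi_f}{{\rm Im}\,z_f}+\epsilon\right],\label{stab}
\end{eqnarray}
where $[x]_+=\max(x,0)$. This holds for any number of channels, and at $\epsilon=0$ it gives the bound on $\phi_f$ in Eq.~(\ref{main}).

Decoupling would require $\epsilon\ge1/[|z_f|(2+R'|z_f|)]=0.44$ GeV$^{-2}$ for central input. A constant violation above 1.4 GeV would have to reach $\|E\|\approx1.3\,d(0)$, which is as large as the whole matrix $M$ at $z=0$. A violation $\|E\|=0.15\,d(0)$ in the same region gives $\epsilon=0.05$ GeV$^{-2}$ and still implies $\phi_f>6.7^\circ$. We have not calculated $\epsilon$ in QCD, and Table \ref{tab} refers to $\epsilon=0$.

For the experimental search, one should remember that a non-strange source produces a dip near the $K\bar K$ threshold \cite{ACCGL}. The pole coupling is therefore best extracted with unitary amplitudes. Equation (\ref{herg}) shows that $r$ maps the upper half plane into itself, and Watson's theorem makes it real below $t_K$. This gives three tests that need neither $U$-spin nor lattice input.

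First, $r(t)$ is strictly increasing between its poles for $t<t_K$. Up to kinematics and a constant, $r^2$ is the ratio of the $\bar B_s$ and $\bar B^0$ $S$-wave spectra.

Second, two values of this ratio bound the $f_0$ coupling. Let $t_1<t_2<t_K$, with no pole of $r$ in $[t_1,t_2]$. The Herglotz representation \cite{Pick} reads
\[
\frac{r(z)-r(t_1)}{z-t_1}=b+\int\frac{d\mu(t)}{(t-z)(t-t_1)},
\]
where $b\ge0$ and the positive measure $\mu$ vanishes on $[t_1,t_2]$. Comparing the area of the triangle $(t,t_2,z_f)$ with two of its sides gives $|t-t_2|\,{\rm Im}\,z_f\le|t-z_f||t_2-z_f|$. Hence
\begin{equation}
\left|\frac{r(z_f)-r(t_1)}{z_f-t_1}\right|\le\frac{|z_f-t_2|}{{\rm Im}\,z_f}\;\frac{r(t_2)-r(t_1)}{t_2-t_1}.
\end{equation}
This inequality is homogeneous in $r$. It therefore turns spectra measured below the resonance into a lower limit on the $\bar B^0$ rate at the pole.

Third, the Schwarz--Pick lemma states that $r$ does not increase distances in the metric $|dz|/{\rm Im}\,z$. Since $|d\ln|r||\le|dr|/{\rm Im}\,r$, the pole couplings $g$, with $X_{d,s}$ removed, satisfy
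\begin{equation}
\left|\frac{g(\bar B^0\to f_0)\,g(\bar B_s\to\sigma)}{g(\bar B_s\to f_0)\,g(\bar B^0\to\sigma)}\right|\ge e^{-\ell}=0.014,
\end{equation}
where $\cosh\ell=1+|z_f-z_\sigma|^2/(2\,{\rm Im}z_f\,{\rm Im}z_\sigma)=35.4$.

In all three tests the $\bar B^0$ may decay to $J/\Psi$, $D^0$ or $D^{*0}$. An absolute number for the $D^0$ mode needs its $S$-wave normalization, which we can only estimate. The isobar $\sigma\to\pi^+\pi^-$ yields are $1.1\times10^{-4}$ for $D^0$ \cite{LHCbD} and $8.8\times10^{-6}$ for $J/\Psi$ \cite{LHCbd}. Scaling Eq.~(\ref{floor}) by their ratio suggests a minimum of order $10^{-6}$, which is compatible with the measured $D^0f_0$ signal.

In summary, within two-channel unitarity the $n\bar n$ coupling sought in Ref.~\cite{Chen} must exist, and Eq.~(\ref{main}) gives its smallest possible size relative to the $s\bar s$ coupling. No wave function or parametrization of the scattering amplitude enters the proof. The result holds equally for a $q\bar q$ state, a four-quark state and a molecule, so a nonzero signal alone does not distinguish them. For point-like sources it sets a minimum rate for $\bar B^0\to J/\Psi f_0(980)$, which for central input lies about one order of magnitude below the present limit.

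\end{document}
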